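# Flat Khovanov-Floer theories, functoriality, and the point at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a filtered deformation of the Khovanov complex with handle maps and a Künneth formula extends uniquely to a functor, up to filtered homotopy, on all link cobordisms in $\mathbb R^3\times I$, orientable or not. This removes the mapping cone hypothesis from a theorem of Saltz (arXiv:1712.08272). We then show that an isotopy in $S^3\times I$ changes the maps by a product of canonical commuting involutions. These can be nontrivial: Szabó's link homology is not functorial in $S^3\times I$, although every page of its spectral sequence is.

## 1. Introduction

Khovanov homology [Kh1] assigns groups to links and maps to the surfaces between them. Jacobsson [J], Khovanov [Kh2] and Bar-Natan [BN] showed that these maps depend only on the isotopy class of a surface in $\mathbb R^3\times I$. An isotopy in $S^3\times I$ can also push a surface across the line $\infty\times I$. Invariance under this *sweep-around move* was proved much later by Morrison, Walker and Wedrich [MWW]. Lipshitz and Sarkar [LS] treated nonorientable surfaces.

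Khovanov homology is also the second page of many spectral sequences. Their limits include the Heegaard Floer homology of the branched double cover [OS], singular instanton homology [KM], and Szabó's combinatorial homology $\operatorname{Sz}$ [Sz]. Baldwin, Hedden and Lobb axiomatized these constructions as *Khovanov-Floer theories*.

**Theorem** ([BHL]). *The spectral sequence of a Khovanov-Floer theory is functorial from its second page on.*

This controls only the associated graded of the limit. To reach the filtered complex itself, Saltz introduced *strong* Khovanov-Floer theories, whose handle maps satisfy certain relations up to homotopy. He calls such a theory *conic* if the complex of a diagram is the mapping cone of the saddle map at each crossing.

**Theorem** ([Sa, Theorem 5.9]). *A conic strong Khovanov-Floer theory is functorial up to filtered homotopy for cobordisms in $\mathbb R^3\times I$.*

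For instanton homology, Imori, Sano, Sato and Taniguchi [ISST] have since constructed filtered maps which recover both the Khovanov and the gauge-theoretic cobordism maps.

We weaken the hypotheses of Saltz's theorem, strengthen its conclusion, and determine what happens in $S^3$. A *flat Khovanov-Floer theory* (Definition 3.2) is a deformation of the Khovanov complex with a Künneth formula and with maps for planar isotopies and handle attachments. Operations in disjoint parts of the plane must commute. We assume no mapping cone formula, no cube of resolutions, and no handle cancellation relation.

**Theorem 1.** *Let $\mathcal K$ be a flat Khovanov-Floer theory.*

1. *The homotopy type of $\mathcal K(D)$, up to a shift in degree, is a link invariant.*
2. *$\mathcal K$ extends to a functor, up to filtered homotopy, on all link cobordisms in $\mathbb R^3\times I$, orientable or not. This functor lifts the Khovanov functor and commutes with the Künneth maps.*
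3. *There is only one such extension.*

In the next theorem, $X_i$ denotes the operation of putting a dot on the $i$th component of a surface (Section 5.1).

**Theorem 2.** *Suppose that the Frobenius algebra of $\mathcal K$ has $X^2=0$. Each $\mathcal K(L)$ carries canonical endomorphisms $a$ and $b$, with $a^2=1$, which commute with each other and with all cobordism maps. They have the following properties.*

1. *If $\Sigma,\Sigma'\subset\mathbb R^3\times I$ are joined by a generic isotopy in $S^3\times I$, then*
$$\mathcal K(\Sigma')=\prod_i(a+bX_i)\,\mathcal K(\Sigma).$$
*The product is over the components which cross $\infty\times I$ an odd number of times. In particular, every sweep-around move acts as an involution.*
2. *$\mathcal K$ is functorial in $S^3\times I$ if and only if $a=1$ and $b=0$ for all links.*
3. *On homology, the classes $y$ with $ay=y$ and $by=0$ form the largest subfunctor which is functorial in $S^3\times I$.*

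By [MWW, LS], the correction is invisible on Khovanov homology, and hence on every later page of the spectral sequence. It can nevertheless be seen on the limit.

**Theorem 3.** *Szabó's complex is a flat Khovanov-Floer theory, and it is not functorial in $S^3\times I$. The sweep-around move acts as a nontrivial involution on $\operatorname{Sz}$ of the right-handed trefoil, and on $\operatorname{Sz}$ of every knot which admits a ribbon concordance from that trefoil.*

So Theorem 2 cannot be improved to plain invariance. Saltz's theorem is sometimes quoted for $S^3\times I$, for instance in [Ka]. Theorem 3 shows that it must be read in $\mathbb R^3\times I$. Migdail and Wehrli [MW] earlier found that odd Khovanov homology is not functorial in $S^3\times I$. Their phenomenon disappears modulo $2$, where the odd and even theories agree, whereas ours occurs modulo $2$.

The proof of Theorem 1 does not use Saltz's factorization through Bar-Natan's category. It builds on two earlier ideas. From [BHL] we take the trick of performing a Reidemeister move on a split unlink and attaching the result with saddles. From [Kh2] and [BN] we take the strategy of proving a movie move by showing that only one map is possible; Lawson, Lipshitz and Sarkar [LLS] used it for Khovanov spectra. That strategy normally needs an invariant of tangles. Our main technical result, Proposition 4.5, carries it out using only the complexes of closed links. The neck-cutting in the proof of Theorem 2 is in the spirit of [LZ] and [GL].

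### 1.1 Future directions

We verify the axioms in full for Szabó's theory. We have not rechecked them for the two Floer-theoretic examples in [Sa]; Section 3.3 lists the coherence conditions that would need checking.

We also do not compute $a$ and $b$ for general links. Reversing every decoration of a diagram gives an automorphism $\prod_c(1+WH_c)$ of Szabó's complex, in the notation of Section 6.1. Its first-order term is the Bar-Natan perturbation; compare [SSS]. We conjecture that for knots it is homotopic to the sweep-around map, and that it corresponds to the covering involution of the branched double cover.

### 1.2 Organization and conventions

Section 2 reviews movies and Section 3 defines flat theories. Theorems 1, 2 and 3 are proved in Sections 4, 5 and 6.

Let $\mathbb F=\mathbb Z/2$, and let $\Bbbk$ be a nonzero commutative $\mathbb F$-algebra. Fix $\tau\in\Bbbk$ and put $A=\Bbbk[X]/(X^2+\tau X)$, with counit $\epsilon(1)=0$, $\epsilon(X)=1$. We write $\operatorname{CKh}$ for the Khovanov complex built from $A$. Thus $\tau=0$ gives Khovanov homology and $\tau=1$ gives Lee-Bar-Natan homology.

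Links are unoriented, and the vertex $v$ of a cube of resolutions has homological degree $|v|$. Maps are homogeneous but may have nonzero degree. Remark 4.6 discusses other coefficients.

## 2. Diagrams and cobordisms

### 2.1 Movies

A *movie* is a finite sequence of elementary cobordisms between link diagrams: planar isotopies, handle attachments (births, saddles and deaths), and Reidemeister moves. A movie is *flat* if it contains no Reidemeister move. Its frames may still have crossings.

**Theorem 2.1** (Carter-Saito [CS]). *Every link cobordism in $\mathbb R^3\times I$ is presented by a movie. Two movies present cobordisms isotopic rel boundary if and only if they are related by:*

- *level-preserving isotopies, which deform planar isotopies and carry the other elementary cobordisms along them;*
- *exchanges of elementary cobordisms with disjoint supports;*
- *fifteen movie moves, each supported in a disk.*

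So the category of links and cobordisms is equivalent to the category of diagrams and movies modulo these relations; see [BHL, Section 2]. We identify the two, and we number the movie moves as in [BN, Section 8].

Write $n_-(D)$ for the number of negative crossings of an oriented diagram. We use the following facts from [BN], [Kh3] and [LS, Section 3].

**Theorem 2.2.**

1. *$\operatorname{CKh}$ is a functor up to homotopy on all link cobordisms in $\mathbb R^3\times I$. Flat movies have degree $0$. An oriented movie from $D$ to $D'$ has degree $n_-(D')-n_-(D)$.*
2. *Let $D'$ lie in a disk $\Delta$ disjoint from $D$. The identification $\operatorname{CKh}(D)\otimes\operatorname{CKh}(D')=\operatorname{CKh}(D\cup D')$ commutes with movies supported inside or outside $\Delta$.*
3. *If $D$ is a diagram of an $m$-component unlink, then $\operatorname{CKh}(D)$ is homotopy equivalent to $A^{\otimes m}$, placed in degree $n_-(D)$.*

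### 2.2 Simple movies

Let $T$ be a crossingless tangle diagram in a disk $B$. Write $T^*$ for the reflection of its arcs across $\partial B$, drawn just outside $B$; closed components of $T$ are not copied. To draw it, we view $B$ as a square with all the endpoints on its bottom edge.

**Definition 2.3.** A movie $M\colon T\to T'$ of tangle diagrams in $B$ is *simple* if there is a braid diagram $\beta$ in an outer collar of $B$ with the following properties.

- Reidemeister moves and planar isotopies connect $T\cup\beta$ to a crossingless diagram $T_0$.
- $T'\cup\beta\cup T_0^*$ is a diagram of an unlink, possibly empty.
- The cobordism obtained by closing up $M$ with $\beta\cup T_0^*$ is orientable.

**Lemma 2.4.** *Reidemeister moves and births are simple. So is the constant movie on a crossingless tangle or on a single crossing. Both sides of each movie move, read in either direction, are simple and have the same degree.*

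*Proof.* If $T$ is crossingless, take $\beta$ trivial. In every other case $T$ is isotopic to a braid, possibly together with a split unknot, and we take $\beta$ to be the inverse braid. If $M$ is an isotopy, the last two conditions are then automatic. This covers Reidemeister moves, constant movies, and moves 1–10. Births are clear.

For the remaining moves, the closure of $T'$ is:

- an unknot for moves 11 and 13;
- an unknot or the empty link for move 12;
- a two-component unlink or an unknot for move 14;
- a two-component unlink for move 15, with one component lying over the other.

Each closed-up movie has at most one saddle, and that saddle changes the number of components. Hence the cobordism is orientable. By Theorem 2.2, its degree depends only on the unlink diagrams at its ends, so the two sides of a move have the same degree. ∎

## 3. Flat Khovanov-Floer theories

### 3.1 Filtered complexes

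Put $R=\Bbbk[W]$, with $\deg W=-1$. An *$R$-complex* is a finitely generated free graded $R$-module with a differential of degree $1$. Morphisms are homotopy classes of homogeneous $R$-linear chain maps, and equalities of morphisms are equalities of homotopy classes. The *reduction* of $C$ is $\overline C=C/WC$.

For $\Bbbk=\mathbb F$ this is a way of writing filtered complexes. In a finite-dimensional filtered complex, cancel the part of the differential which preserves filtration level. What remains is $d_1+d_2+\cdots$, where $d_i$ raises the level by $i$. The corresponding $R$-complex has differential $\sum W^{i-1}d_i$. Its reduction is the first page of the spectral sequence, and setting $W=1$ recovers the filtered complex.

In this dictionary, a map of degree $j$ raises filtration by at least $j$. A homotopy between two such maps raises it by at least $j-1$. This is what we mean by *filtered homotopy*.

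**Lemma 3.1.** *Let $C$ and $C'$ be $R$-complexes.*

1. *If $f\colon C\to C'$ reduces to a homotopy equivalence, then $f$ is a homotopy equivalence.*
2. *If $H^i(\overline{C'})=0$ for all $i>e$, then $H^e(C')\to H^e(\overline{C'})$ is bijective.*
3. *Suppose that $\overline C$ is homotopy equivalent to a free module $V$ in degree $0$. Then this equivalence lifts to $C\simeq V\otimes R$. If $C'$ is as in (2), a morphism $C\to C'$ of degree $e$ is determined by its reduction.*

*Proof.* (1) The cone of $f$ has contractible reduction. Lift a contraction to an $R$-linear map $s$, so that $ds+sd=1+Wn$ for some $n$ of degree $1$. The cone vanishes in large degrees and is finitely generated, so $n$ is nilpotent. Thus $ds+sd$ is a null-homotopic automorphism, and the cone is contractible.

(2) There is an exact sequence
$$H^{i+1}(C')\xrightarrow{W}H^i(C')\to H^i(\overline{C'})\to H^{i+2}(C').$$
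Since $C'$ vanishes in large degrees, descending induction gives $H^i(C')=0$ for $i>e$. Now take $i=e$.

(3) By (2), a basis of $V$ lifts to cycles in $C$. These define a map $V\otimes R\to C$, which is an equivalence by (1). A morphism $V\otimes R\to C'$ of degree $e$ is a tuple of classes in $H^e(C')$, so (2) applies again. ∎

### 3.2 The definition

**Definition 3.2.** A *flat Khovanov-Floer theory* $\mathcal K$ consists of the following data.

- For each diagram $D$, an $R$-complex $\mathcal K(D)$ and a homotopy equivalence $\overline{\mathcal K(D)}\simeq\operatorname{CKh}(D)$ of degree $0$.
- For each flat movie $M$, a morphism $\mathcal K(M)$ of degree $0$, compatibly with composition and identities.
- Whenever $D'$ lies in the interior of a disk $\Delta$ disjoint from $D$, a morphism of degree $0$
$$\kappa_\Delta\colon\mathcal K(D)\otimes_R\mathcal K(D')\to\mathcal K(D\cup D').$$

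These must satisfy four conditions.

1. The reductions of $\mathcal K(M)$ and $\kappa_\Delta$ are the corresponding Khovanov maps.
2. $\mathcal K(M)$ is unchanged by level-preserving isotopies and by exchanges of elementary cobordisms with disjoint supports.
3. $\kappa_\Delta$ commutes with flat movies supported inside or outside $\Delta$, and with planar isotopies which carry $\Delta$ along.
4. If $\Delta_1$ and $\Delta_2$ are nested or disjoint, then applying $\kappa_{\Delta_1}$ and $\kappa_{\Delta_2}$ to a triple tensor product in either order gives the same morphism.

By Lemma 3.1(1), each $\kappa_\Delta$ is invertible. The simplest example is $\operatorname{CKh}\otimes R$, which includes Lee-Bar-Natan homology. If a construction needs auxiliary data, we identify the resulting complexes by a transitive system of equivalences, as in [Sa, Section 3.2].

### 3.3 Comparison with strong Khovanov-Floer theories

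A strong Khovanov-Floer theory [Sa, Definition 3.8] has isotopy maps, handle maps which commute when their supports are disjoint, and a Künneth formula compatible with cobordisms. If it is conic, then [Sa, Proposition 5.3] identifies its first page and its handle maps with Khovanov's. This is condition (1).

Three coherence properties are not spelled out in that definition: isotopy maps compose and are natural, the Künneth equivalences are associative, and split diagrams may be nested. We read them as part of the definition, and have made them explicit above. With this reading every conic strong theory is flat, so Theorem 1 contains Saltz's theorem.

Some replacement for conicity is necessary. The rule which assigns to $D$ the Khovanov group of its all-zero resolution satisfies [Sa, Definition 3.8], but a Reidemeister 1 move can double its rank. Condition (1) keeps only what is needed to say that $\mathcal K$ lifts the Khovanov functor.

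## 4. Local maps and functoriality

Throughout this section $\mathcal K$ is a flat Khovanov-Floer theory.

### 4.1 Local maps

**Definition 4.1.** Let $T$ and $T'$ be tangle diagrams in a disk $B$ which agree near $\partial B$. A *local map* $\phi\colon T\Rightarrow T'$ of degree $j$ is a family of morphisms of degree $j$
$$\phi_E\colon\mathcal K(T\cup E)\to\mathcal K(T'\cup E),$$
one for each tangle diagram $E$ outside $B$ which completes $T$ to a link diagram. We require that the family commute with:

- flat movies supported outside $B$;
- the maps $\kappa_\Delta$, whenever $\Delta$ is disjoint from $B$ or contains $B$ in its interior. Here $\phi$ acts on the tensor factor containing $T$.

An *insertion* is a map $\kappa_\Delta(-\otimes z)$, where $z$ is a homogeneous class in $H(\mathcal K(D'))$. Its support is $\Delta$. A family is *constructible in $B$* if it is obtained from flat movies and insertions supported in the interior of $B$ by composing and inverting.

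**Lemma 4.2.**

1. *Constructible families are local. Locality is preserved by sums in a fixed degree, compositions, inverses, enlargement of the disk, and transport along planar isotopies.*
2. *A constructible map commutes with every local map in a disjoint disk.*

*Proof.* A flat movie is local by conditions (2) and (3) of Definition 3.2. An insertion is local by conditions (3) and (4). Transport preserves locality by conditions (2) and (3), and the other closure properties are immediate.

By definition, a local map commutes with flat movies and insertions supported outside its disk. It therefore commutes with their compositions and inverses. ∎

The next lemma is a form of the Yoneda lemma.

**Lemma 4.3.** *If $T$ is crossingless, then a local map $\phi\colon T\Rightarrow T'$ is determined by its component $\phi_{T^*}$.*

*Proof.* Fix $E$. Choose coordinates in which $B$ is a square with all $2n$ endpoints on its bottom edge, and $E$ meets a rectangle below $B$ in vertical segments. Erase these segments. Draw $T^*$ at the top of the rectangle. At the bottom, cap off the rest of $E$ with a copy of the arcs of $T$, and call the resulting link diagram $D$. Then $B\cup T^*$ lies in a disk $\Delta$ disjoint from $D$.

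Join each arc of $T^*$ to its mirror image in $D$ by a saddle, outermost arcs first. After a planar isotopy this restores the vertical segments. We obtain a flat movie $S\colon T^*\cup D\to E$ supported outside $B$. Define
$$s_T=\mathcal K(S)\circ\kappa_\Delta\colon\ \mathcal K(D)\otimes\mathcal K(T\cup T^*)\to\mathcal K(T\cup E),$$
and define $s_{T'}$ in the same way. Locality gives
$$\phi_E\circ s_T=s_{T'}\circ(1\otimes\phi_{T^*}).$$
So it suffices to show that $s_T$ has a right inverse.

Suppose that $T$ has $m$ closed components. Lemma 3.1(3) gives
$$\mathcal K(T\cup T^*)\simeq A^{\otimes n}\otimes A^{\otimes m}\otimes R.$$
Restrict $s_T$ to the summand on which the first $n$ circles are labeled $1$. In the Khovanov complex, each saddle of $S$ then merges a circle labeled $1$ into another circle. The reduction of the restriction is therefore an isomorphism. By Lemma 3.1(1), the restriction is invertible. ∎

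### 4.2 Reidemeister maps and invariance

A local map $\phi$ *lifts* a movie $M$ of tangles if each $\phi_E$ reduces to $\operatorname{CKh}(M\cup E)$.

**Proposition 4.4.** *Every Reidemeister move has an invertible constructible lift.*

*Proof.* First let $M\colon T\to T'$ be any sequence of Reidemeister moves and planar isotopies in $B$, where $T$ is crossingless and has no closed components. Choose a smaller disk $B_0$ containing the support of $M$, with $T$ radial in $B\setminus B_0$. Perform the construction of Lemma 4.3 for $B_0$ inside this collar, so that it does not depend on what lies outside $B$.

Let $\mathbf 1\in H^0(\mathcal K(T\cup T^*))$ lift the generator with every label $1$. Since $T'\cup T^*$ is an unlink diagram, its Khovanov homology lies in a single degree. By Lemma 3.1(2), the image of that generator under $\operatorname{CKh}(M)$ lifts to a class $z\in H(\mathcal K(T'\cup T^*))$. Put
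$$u=s_T(-\otimes\mathbf 1),\qquad u'=s_{T'}(-\otimes z).$$
Both are constructible in $B$, and they have the same source. The proof of Lemma 4.3 shows that $u$ is invertible. By Theorem 2.2, $\overline{u'}=\operatorname{CKh}(M)\circ\overline u$. So $u'u^{-1}$ lifts $M$, and it is invertible by Lemma 3.1(1).

This treats the moves of types 1 and 2 which create crossings. Their inverses treat the moves which remove crossings.

Now let $M\colon T\to T'$ be a move of type 3, and regard $T$ and $T'$ as three-strand braids. Consider the movies
$$Z_0\colon\ T\to(TT^{-1})T=T(T^{-1}T)\to T,$$
$$Z\colon\ T\to(T'T^{-1})T=T'(T^{-1}T)\to T'.$$
The arrows of $Z_0$ are sequences of Reidemeister 2 moves and planar isotopies. The first arrow of $Z$ is that of $Z_0$, followed by $M$ on the first factor, and the second arrow is the same as in $Z_0$.

Each arrow, or its reverse, takes place in a smaller disk and starts from a crossingless braid. So $Z_0$ and $Z$ have invertible constructible lifts $\zeta_0$ and $\zeta$. Exchanging moves with disjoint supports turns $Z$ into $M\circ Z_0$. Hence $\zeta\zeta_0^{-1}$ lifts $M$. ∎

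This proves part (1) of Theorem 1.

### 4.3 Functoriality

**Proposition 4.5.** *Suppose that there is a simple movie $M\colon T\to T'$ of degree $j$. Then two local maps $\phi,\phi'\colon T\Rightarrow T'$ of degree $j$ with the same reduction are equal.*

*Proof.* Let $\beta$ and $T_0$ be as in Definition 2.3, and fix $E$. Reidemeister 2 moves in a thin collar of $B$ introduce $\beta\beta^{-1}$ into $E$. Their lifts are invertible, and they commute with $\phi$ and $\phi'$ by Lemma 4.2(2). So we may assume that $E$ meets some collar $B^+\setminus B$ in $\beta$.

Regard $\phi$ and $\phi'$ as local maps in $B^+$. Proposition 4.4 provides an invertible local map $\psi\colon T_0\Rightarrow T\cup\beta$ which lifts a sequence of Reidemeister moves and planar isotopies. It suffices to prove that $\phi\psi=\phi'\psi$. By Lemma 4.3, we need only compare
$$(\phi\psi)_{T_0^*},\ (\phi'\psi)_{T_0^*}\colon\ \mathcal K(T_0\cup T_0^*)\to\mathcal K(L'),\qquad L'=T'\cup\beta\cup T_0^*.$$

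These maps have the degree of an orientable movie from a crossingless diagram to $L'$, which is $n_-(L')$. Since $L'$ is an unlink diagram, its Khovanov homology vanishes above that degree. The two maps have the same reduction, so they are equal by Lemma 3.1(3). ∎

*Proof of Theorem 1.* By Lemma 2.4 and Propositions 4.4 and 4.5, each Reidemeister move has exactly one local lift. Assign this lift to the move, and define $\mathcal K(M)$ for an arbitrary movie by composition. The resulting maps lift the Khovanov maps. They commute with $\kappa$ because they are composed of local maps and planar isotopies.

We check the relations of Theorem 2.1.

*Level-preserving isotopies.* For flat movies this is condition (2) of Definition 3.2. Transporting the lift of a Reidemeister move along a planar isotopy gives a local lift of the transported move. By uniqueness, it is the map assigned to that move. Uniqueness also shows that the map does not change when its supporting disk is enlarged.

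*Exchanges.* Reidemeister maps are local and constructible. So they commute with flat movies and with other Reidemeister maps supported elsewhere. Two flat elementary cobordisms with disjoint supports commute by assumption.

*Movie moves.* The two sides of a move give local maps in its supporting disk. Their reductions agree by Theorem 2.2(1). By Lemma 2.4 and Proposition 4.5, the maps agree.

No step used an orientation of the whole cobordism. This proves part (2).

For part (3), consider any extension which lifts the Khovanov functor and commutes with $\kappa$. Its maps for a given Reidemeister move commute with distant flat movies, since it is a functor. They therefore form a local lift of the move, and there is only one such lift. ∎

**Remark 4.6.** The argument also works up to sign over an arbitrary commutative ring. Give complexes an additional $\mathbb Z/2$-grading for Koszul signs, with $W$ even and $d$ odd, and identify each morphism with its negative. Theorem 2.2 holds up to sign, and the proof of Theorem 1 uses only composition, inversion and Lemma 3.1.

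## 5. Cobordisms in $S^3\times I$

In this section $A=\Bbbk[X]/(X^2)$.

### 5.1 Dots and neck-cutting

Let $p$ be a point of a diagram, away from the crossings. Define a constructible local map $X_p$ by inserting a small circle labeled $X$ beside $p$ and merging it with the strand through $p$. Its reduction is the usual dot map. A *dotted cobordism* is a cobordism with finitely many marked points. We assign it a map by applying $X_p$ at each marked point of a movie.

**Lemma 5.1.**

1. *The map of a dotted cobordism depends only on the isotopy class of the surface and the number of dots on each component. It vanishes if a component has two dots.*
2. *Adding a small unknotted sphere with one dot does not change the map.*
3. *Suppose that $\Sigma'$ is obtained from a dotted cobordism $\Sigma$ by attaching a tube along an embedded arc from its $i$th component to its $j$th component. Then $\mathcal K(\Sigma')=(X_i+X_j)\mathcal K(\Sigma)$.*

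*Proof.* The following identities hold for $\operatorname{CKh}$.

- $X_p^2=0$, and $X_p$ does not depend on the side from which the circle is attached.
- $X_p$ is unchanged when $p$ slides along an arc or through a crossing. For a crossing, the homotopy is its saddle run backwards.
- The composite of a birth, a dot and a death is the identity.
- The identity of a small circle is the sum of the composites "dot, death, birth" and "death, birth, dot."

Each is an identity between local maps of degree $0$ from a crossingless tangle, or a single crossing, to itself. By Proposition 4.5, applied to the constant movie, they all hold for $\mathcal K$. The third gives (2).

Thus a dot can move freely along a component of any frame. It also commutes with elementary cobordisms supported away from it. Every strand involved in a saddle or a Reidemeister move leaves the supporting disk, so a dot can move anywhere on its component of the surface. In particular, it can be moved out of the way before any movie move. This proves (1).

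For (3), isotope $\Sigma'$ so that the waist of the tube appears in one frame as a small split circle, with the compressing disk as the planar disk it bounds. Apply the fourth identity to this circle. Each resulting term is $\Sigma$ with a dot at one foot of the tube. ∎

### 5.2 The sphere at infinity

Let $S$ be a round sphere in $\mathbb R^3\times\{\tfrac12\}$, large enough to enclose the projection to $\mathbb R^3$ of the cobordism under consideration. Write $S^\bullet$ for $S$ with one dot. Define endomorphisms of $\mathcal K(L)$ by
$$a=\mathcal K\big((L\times I)\cup S^\bullet\big),\qquad b=\mathcal K\big((L\times I)\cup S\big).$$

*Proof of Theorem 2.* Let $\Sigma$ be any dotted cobordism. Sliding $S$ toward either end of $I$ gives
$$\mathcal K(\Sigma\cup S^\bullet)=a\,\mathcal K(\Sigma)=\mathcal K(\Sigma)\,a,\qquad \mathcal K(\Sigma\cup S)=b\,\mathcal K(\Sigma)=\mathcal K(\Sigma)\,b.$$
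So $a$ and $b$ commute with all dotted cobordism maps, including each other.

Next take two large concentric spheres, put a dot on one, and join them by a radial tube. The result bounds a ball disjoint from $L\times I$, so adding it to $L\times I$ gives the identity by Lemma 5.1(2). Cutting the tube gives two terms. One has a doubly dotted component and vanishes. The other is $a^2$. Hence $a^2=1$.

(1) A generic isotopy in $S^3\times I$ crosses $\infty\times I$ transversely, finitely many times. Between these moments it is an isotopy in $\mathbb R^3\times I$.

In a local model for a crossing, the line is $\{0\}\times\mathbb R\subset\mathbb R^3\times\mathbb R$, and a plane in $\mathbb R^3\times\{t\}$ moves past the origin. In the complement of the line, the plane after the crossing is isotopic to the plane before it, tubed to a small sphere around the origin. Seen from $\mathbb R^3\times I$, this small sphere is the large sphere $S$.

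Suppose that the crossing occurs on the $i$th component. By Lemma 5.1(3), the new map is
$$\mathcal K(\Sigma\cup S^\bullet)+X_i\,\mathcal K(\Sigma\cup S)=(a+bX_i)\,\mathcal K(\Sigma).$$
This also holds for dotted $\Sigma$, so it can be iterated. The factors commute, and
$$(a+bX_i)^2=a^2+b^2X_i^2=1.$$
This proves the formula. In particular, the sweep-around move of the strand through $p\in L$ acts by the involution $\sigma_p=a+bX_p$.

(2) If $a=1$ and $b=0$, the formula gives invariance. Conversely, let $\Sigma$ be the birth of a small circle beside $L$. Obtain $\Sigma'$ by pushing the new disk once across $\infty\times I$. Use $\kappa$ to identify the target with $\mathcal K(L)\otimes A$. By Proposition 4.5, a birth is the insertion of $1$, so
$$\mathcal K(\Sigma)(y)=y\otimes1,\qquad\mathcal K(\Sigma')(y)=ay\otimes1+by\otimes X.$$
These maps agree only if $a=1$ and $b=0$.

(3) The classes with $ay=y$ and $by=0$ are preserved by cobordism maps. For such a class, expanding the formula in (1) gives $\mathcal K(\Sigma')y=\mathcal K(\Sigma)y$. The pair of cobordisms in (2) shows that no other class has this property. The argument applies both to the homology of $\mathcal K(L)$ and to the homology after setting $W=1$. ∎

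## 6. Szabó's link homology

Now let $\Bbbk=\mathbb F$ and $A=\mathbb F[X]/(X^2)$.

### 6.1 Szabó's complex as a flat theory

A *decoration* $t$ of a diagram orients the surgery arc at each crossing. A $j$-dimensional face of the cube of resolutions then determines a configuration of circles and $j$ oriented arcs. Szabó assigns a map to each configuration, and defines $d_j(t)$ as the sum of these maps over the $j$-dimensional faces. Generators are square-free monomials in the circles of a resolution. We use the following results from [Sz].

**(S1)** The map $d_1$ is the Khovanov differential, $d_j$ has homological and quantum bidegree $(j,2j-2)$, and $\sum d_j$ squares to zero [Sz, Section 2 and Theorem 6.1]. Its homology is $\operatorname{Sz}$.

**(S2)** The map of a configuration is natural under orientation-preserving diffeomorphisms. It acts as the identity on circles which meet no arc. It vanishes if the rest of the configuration is disconnected [Sz, Section 2].

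**(S3)** For a crossing $c$, let $H_c$ be the sum of the following maps along the edges in direction $c$. A merge sends $X\otimes X$ to $X$, a split sends $1$ to $1\otimes1$, and all other labelings of the affected circles go to zero. If $t'$ is $t$ with the arc at $c$ reversed, then [Sz, Theorem 5.4]
$$d_j(t')=d_j(t)+H_cd_{j-1}(t)+d_{j-1}(t)H_c.$$

**(S4)** Consider a configuration with two circles and two arcs. If both arcs point from one circle to the other, its map sends $1$ to $1$. If one arc joins the circles and the other has both ends on one circle, its map sends $1$ to $0$ [Sz, Definition 3.1 and Section 4].

**Proposition 6.1.** *Szabó's complex, with differential $d=\sum W^{j-1}d_j(t)$, is a flat Khovanov-Floer theory.*

*Proof.* The construction follows [Sa, Section 6]; we check the conditions in our form.

*Decorations.* We have $H_c^2=0$ and $H_cdH_c=0$. So by (S3), $G_c=1+WH_c$ is an isomorphism between the complexes for $t$ and $t'$, and $G_c^2=1$.

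The maps $H_c$ commute with one another. On a disconnected square this is clear. On a connected square with two merges, or with two splits, both orders give the same map. On any other connected square both orders give zero, because a merge outputs only $X$ and a split accepts only $1$, and vice versa. Thus products of the $G_c$ form a transitive system, and we use them to identify the complexes for all decorations.

*The maps.* Planar isotopies act by relabeling crossings and circles. The map $\kappa$ is the usual identification of generators. Births and deaths act by the unit and counit. All of these are chain maps by (S2), and they commute with the $G_c$.

For a saddle along an oriented arc $\gamma$, add a crossing whose surgery arc is $\gamma$. Let $s_\gamma$ be the component of the differential which changes the resolution at this crossing. It is a chain map of degree $0$, and it commutes with $G_c$ for each original crossing $c$. By (S3), reversing $\gamma$ changes $s_\gamma$ by the homotopy $WH_\gamma$.

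*The conditions.* Condition (1) follows from (S1), and condition (4) holds on the nose. Condition (3) and invariance under level-preserving isotopy follow from (S2). So does the commutation of births and deaths with distant handles.

Finally, given two disjoint saddles, add crossings for both. The component of $d^2=0$ which changes both resolutions reads
$$s_\gamma s_{\gamma'}+s_{\gamma'}s_\gamma=dg+gd,$$
where $g$ is the component of $d$ which changes both. So the saddles commute up to homotopy. ∎

### 6.2 A rotation of the trefoil

We will detect the sweep-around move without computing any Reidemeister map. The idea is to find a planar isotopy which becomes trivial in $S^3$.

Let $D$ be the closure of the positive braid $(\sigma_1\sigma_2)^2$, drawn symmetrically about the origin. This is a diagram of the right-handed trefoil $K$. Rotation through the angle $\pi$ is a planar isotopy $\rho$ from $D$ to itself.

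**Lemma 6.2.** *The trace of $\rho$ is isotopic rel boundary to $K\times I$ in $S^3\times I$.*

*Proof.* In $S^3\subset\mathbb C^2$, put $\infty=(0,1)$ and
$$K=\{(e^{3i\theta},e^{\pm2i\theta})/\sqrt2\}.$$
Stereographic projection, followed by projection along the axis $\{z=0\}$, gives the diagram $D$ for the appropriate sign. The rotation is the path $r_s(z,w)=(e^{is}z,w)$ for $0\le s\le\pi$.

The path $c_s(z,w)=(e^{3is}z,e^{\pm2is}w)$ has the same endpoints in $SO(4)$. It preserves $K$ at all times, so its trace is $K\times I$. The loop
$$c_sr_s^{-1}=\operatorname{diag}(e^{2is},e^{\pm2is})$$
lies in a subgroup isomorphic to $SU(2)$, so it is contractible. A homotopy from $r$ to $c$ rel endpoints gives an isotopy between their traces. ∎

**Proposition 6.3.** *The rotation $\rho$ acts nontrivially on $\operatorname{Sz}(D)$.*

*Proof.* Set $W=1$. The all-zero resolution of $D$ consists of three concentric circles. Number the crossings $1,2,3,4$ in cyclic order, so that arcs $1$ and $3$ join the inner circle to the middle one, and arcs $2$ and $4$ join the middle circle to the outer one. Point every arc outward. This decoration is invariant under $\rho$, so $\rho$ simply permutes generators, sending crossing $i$ to $i+2$ modulo $4$.

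**The complex.** Name a vertex by its set of $1$-resolved crossings. The numbers of circles are as follows.

| Vertices | Circles |
|---|---|
| $\varnothing$, $13$, $24$ | 3 |
| $1,2,3,4$ and $123,124,134,234$ | 2 |
| $12,23,34,14$ and $1234$ | 1 |

At $13$, let $x_0$ be the outer circle, and let $x_2$ and $x_4$ be the circles joined to it by arcs $2$ and $4$. At $24$, let $y_0$ be the inner circle, and let $y_1$ and $y_3$ be the circles joined to it by arcs $1$ and $3$. The rotation fixes $x_0$ and $y_0$, exchanges $x_2$ with $x_4$, and exchanges $y_1$ with $y_3$. Write $1_v$ for the empty monomial at $v$.

Let $C^{h,q}$ be the span of the generators with $h=|v|$ and
$$q=4+|v|+\#\{\text{circles}\}-2\,(\text{degree of the monomial}).$$
The table shows that $q\le9$ always. In the top quantum degree, $C^{2,9}$ has basis $1_{13},1_{24}$. The group $C^{3,9}$ has as basis the four $1_v$ with $|v|=3$, and $C^{4,9}$ is spanned by $1_{1234}$.

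**A cycle.** Put
$$z=1_{12}+x_4+x_0+y_3+y_0\in C^{2,7}.$$
At the vertex $123$, both $1_{12}$ and $x_4+x_0$ map under $d_1$ to the sum of the two circles. At $134$, the element $x_4+x_0$ maps to zero. In the same way, $y_3+y_0$ cancels the image of $1_{12}$ at $124$ and maps to zero at $234$. So $d_1z=0$.

For degree reasons, $d_2z=\varepsilon\,1_{1234}$ for some $\varepsilon\in\mathbb F$. Since $d_1(1_{123})=1_{1234}$, the element
$$\hat z=z+\varepsilon\,1_{123}$$
is a cycle for $d$.

**Its image under $\rho$.** Let $w=1_1+1_4\in C^{1,7}$. We have
$$d_1(1_1)=1_{12}+1_{14}+x_2+x_4,\qquad d_1(1_4)=1_{14}+1_{34}+y_1+y_3.$$
Adding these gives $d_1w=z+\rho z$.

Next we compute $d_2w$ from (S4). At the vertex $1$, arcs $2$ and $4$ both point from one circle to the other, while arc $3$ has both ends on one circle. So $d_2(1_1)=1_{124}$. At the vertex $4$, arcs $1$ and $3$ both point from one circle to the other, while arc $2$ has both ends on one circle. So $d_2(1_4)=1_{134}$. Finally, $d_3w\in C^{4,11}=0$.

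Therefore $\hat z+\rho\hat z$ is homologous to
$$\xi=\hat z+\rho\hat z+dw=\varepsilon(1_{123}+1_{134})+1_{124}+1_{134}.$$
The subspace $d_1C^{2,9}$ is spanned by $1_{123}+1_{134}$ and $1_{124}+1_{234}$. It does not contain $\xi$, for either value of $\varepsilon$.

**The cycle $\xi$ is not a boundary.** The differential lowers $q-2h$ by $2$. So if $\xi=d\eta$, we may take
$$\eta=\eta_0+\eta_1+\eta_2\in C^{0,5}\oplus C^{1,7}\oplus C^{2,9}.$$
In homological degree $1$ we find $d_1\eta_0=0$. No nonzero linear combination of the three concentric circles is killed by both kinds of merge, so $\eta_0=0$.

In homological degree $2$ we then find $d_1\eta_1=0$. Comparing coefficients of $1_{12},1_{23},1_{34}$ shows that $\eta_1$ is a multiple of
$$1_1+1_2+1_3+1_4=d_1(1_\varnothing).$$
After adding the same multiple of $d(1_\varnothing)$ to $\eta$, we may assume that $\eta\in C^{2,9}$. Then $\xi=d_1\eta$, a contradiction. Hence $\rho[\hat z]\ne[\hat z]$. ∎

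*Proof of Theorem 3.* The first assertion is Proposition 6.1. By Lemma 6.2 and Proposition 6.3, the trace of $\rho$ and the product cobordism are isotopic in $S^3\times I$ but induce different maps on $\operatorname{Sz}(K)$. This conclusion holds for any choice of Reidemeister maps, since $\rho$ is a planar isotopy.

By Theorem 2(1), $\mathcal K(\rho)$ is either the identity or the sweep-around involution $\sigma$. It is not the identity, so $\sigma=\mathcal K(\rho)$ acts nontrivially on $\operatorname{Sz}(K)$.

Now let $C$ be a ribbon concordance from $K$ to a knot $K'$, and let $C^{\mathrm{rev}}$ be its reverse. Levine and Zemke [LZ] proved that $C^{\mathrm{rev}}\circ C$ induces the identity on Khovanov homology. By Lemma 3.1(1), $\mathcal K(C^{\mathrm{rev}}\circ C)$ is a homotopy equivalence. So $C$ induces an injection $\operatorname{Sz}(K)\to\operatorname{Sz}(K')$.

This injection commutes with $a$ and $b$. It also commutes with the dot, because $C$ is connected. It therefore intertwines the two sweep-around involutions, and the involution of $\operatorname{Sz}(K')$ is nontrivial. ∎

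For example, Theorem 3 applies to the connected sum of the right-handed trefoil with any ribbon knot.

## References

[BHL] J. A. Baldwin, M. Hedden, A. Lobb, *On the functoriality of Khovanov-Floer theories*, Adv. Math. 345 (2019); arXiv:1509.04691.

[BN] D. Bar-Natan, *Khovanov's homology for tangles and cobordisms*, Geom. Topol. 9 (2005).

[CS] J. S. Carter, M. Saito, *Reidemeister moves for surface isotopies and their interpretation as moves to movies*, J. Knot Theory Ramifications 2 (1993).

[GL] O. S. Gujral, A. S. Levine, *Khovanov homology and cobordisms between split links*, arXiv:2009.03406.

[ISST] H. Imori, T. Sano, K. Sato, M. Taniguchi, *Cobordism maps in Khovanov homology and singular instanton homology I*, arXiv:2505.12095.

[J] M. Jacobsson, *An invariant of link cobordisms from Khovanov homology*, Algebr. Geom. Topol. 4 (2004).

[Ka] S. Kang, *Link homology theories and ribbon concordances*, arXiv:1909.06969.

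[Kh1] M. Khovanov, *A categorification of the Jones polynomial*, Duke Math. J. 101 (2000).

[Kh2] M. Khovanov, *An invariant of tangle cobordisms*, Trans. Amer. Math. Soc. 358 (2006).

[Kh3] M. Khovanov, *Link homology and Frobenius extensions*, Fund. Math. 190 (2006).

[KM] P. B. Kronheimer, T. S. Mrowka, *Khovanov homology is an unknot-detector*, Publ. Math. IHÉS 113 (2011).

[LLS] T. Lawson, R. Lipshitz, S. Sarkar, *Homotopy functoriality for Khovanov spectra*, arXiv:2104.12907.

[LS] R. Lipshitz, S. Sarkar, *A mixed invariant of nonorientable surfaces in equivariant Khovanov homology*, arXiv:2109.09018.

[LZ] A. S. Levine, I. Zemke, *Khovanov homology and ribbon concordances*, Bull. Lond. Math. Soc. 51 (2019).

[MW] J. Migdail, S. Wehrli, *Functoriality of odd and generalized Khovanov homology in $\mathbb R^3\times I$*, arXiv:2410.23455.

[MWW] S. Morrison, K. Walker, P. Wedrich, *Invariants of 4-manifolds from Khovanov-Rozansky link homology*, Geom. Topol. 26 (2022).

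[OS] P. Ozsváth, Z. Szabó, *On the Heegaard Floer homology of branched double-covers*, Adv. Math. 194 (2005).

[Sa] A. Saltz, *Strong Khovanov-Floer theories and functoriality*, arXiv:1712.08272.

[SSS] S. Sarkar, C. Seed, Z. Szabó, *A perturbation of the geometric spectral sequence in Khovanov homology*, arXiv:1410.2877.

[Sz] Z. Szabó, *A geometric spectral sequence in Khovanov homology*, J. Topol. 8 (2015); arXiv:1010.4252.
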